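# Convergence to Jamming on Imprecise Lattices in Any Dimension

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study random sequential adsorption on a lattice whose sites are broadened into landing cells. In one dimension we prove the large-time law, with its amplitude, for every object size and cell width. This establishes conjectured $1/t$ and $1/t^2$ laws, corrects a numerically inferred one, and gives the crossover between them. In $d$ dimensions we locate the transition to exponential convergence for aligned cubes, and for spheres on narrow cells, and we obtain the laws at the transition and on both sides of it. At the transition the distance to jamming is of order $(\ln t)^{d-1}/t^2$ for cubes and $(\ln t)^{d-1}/t^{d+1}$ for spheres. When the sphere diameter equals the lattice spacing, an arbitrarily small imprecision makes the convergence no faster than $t^{-1/d}$.

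## 1. INTRODUCTION

In random sequential adsorption (RSA), objects arrive at random positions and stay permanently unless they overlap an earlier object [1]. On a lattice the jammed state is approached exponentially. On a continuous line the approach is as $1/t$ [1,2]. For a $d$-dimensional continuum, the gap arguments of Pomeau and Swendsen predict $t^{-1/d}$ for spheres and $(\ln t)^{d-1}/t$ for aligned cubes [3–5].

Patterned substrates lie between these cases. Privman and Yan [6] considered segments of length $a$ whose centers land in intervals of width $w$ around the sites of a one-dimensional (1D) lattice of spacing $\ell$. They showed that for integer $a/\ell$ any $w>0$ turns the process into continuum car parking. For other $a$ they mapped the power-law and exponential regions by geometrical arguments, leaving the crossover between them open.

Two other 1D studies are close to ours. Bonnier, Leroyer and Pommiers [7] had treated the lines $a=w$ and $a=2\ell-w$ analytically. On the first they found the laws $1/t^2$ and $e^{-ct}/t^2$. They derived the $1/t$ law for $2/3<a/\ell<3/4$ and $4/3\le a/\ell<3/2$, and conjectured it in between. Verma and Privman [8] simulated the general model, mostly for $\ell<a\le2\ell$. They reported $1/t^2$ on a boundary line and $e^{-ct}/t$ next to it.

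In two dimensions, disks on square cells have been studied by simulation [9,10]. As noted in Ref. 8, the type of convergence could not always be identified numerically. We know of no derivation of these laws for $d\ge2$.

Here we settle the 1D problem for all parameters and derive laws in every dimension. Section 2 defines the model and states the results. Section 3 gives the 1D arguments. Sections 4 and 5 treat cubes and spheres, and Sec. 6 concludes.

## 2. FROM TWO STANDARD LAWS TO THE GENERAL MODEL

We set $\ell=1$. Site $j\in\mathbb Z^d$ is the cell $j+[0,w]^d$, with $0<w\le1$. Each cell receives arrivals at the times of a Poisson process of unit rate. An arrival is centered at $j+wu$, where the *offset* $u$ is uniform in $[0,1]^d$.

The fate of an arrival depends only on the chains of successively earlier, overlapping arrivals that start from it. Up to time $t$, the mean number of such chains of length $m$ is at most $(Ct)^m/m!$. Hence the process is well defined, and at fixed $t$ its density is the limit of that of finite systems; cf. Ref. 11.

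Let $\rho(t)$ be the mean number of objects per site, and let $D(t)=\rho(\infty)-\rho(t)$. The positive constants $c,C$ do not depend on $t$. We write $F\asymp G$ when $F/G$ lies between two such constants for large $t$.

The standard 1D cases are lattice $n$-mers, with jamming density $\rho_n$ and $D\asymp e^{-t}$, and car parking ($w=1$), with $D\sim e^{-2\gamma}/(a^2t)$, where $\gamma$ is Euler's constant. In general, put

$$n=\lceil a\rceil,\qquad \alpha=\frac{a-n+1}{w},\qquad \beta=\frac{n-a}{w},\qquad \theta=2\beta-1 .\tag{1}$$

Note that $\alpha+\beta=1/w\ge1$. The following four regions cover all parameter values.

**Theorem 1.** *For $d=1$ and $t\to\infty$:*

| Region | Parameters | $D(t)\sim$ |
|---|---|---|
| I | $\alpha<1$ or $\beta<1/2$ | $A/t$ |
| II | $\alpha\ge1,\ \beta=1/2$ | $B^2/t^2$ |
| III | $\alpha\ge1,\ 1/2<\beta<1$ | $B^2t^{-2}e^{-\theta t}$ |
| IV | $\alpha\ge1,\ \beta\ge1$ | $W^2e^{-t}$ |

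*The amplitudes are positive and are given by Eqs. (8) and (11). For $\alpha\ge1$ and fixed $n$, uniformly for $\beta$ in compact subsets of $(0,1)$,*

$$D(t)=\frac{\Psi(\theta t)}{t^2}\Big[B^2+O\big(t^{-1}+\max(-\theta,0)\big)\Big],\qquad \Psi(x)=\begin{cases}e^{-x},&x\ge0,\\ 1-x,&x\le0.\end{cases}\tag{2}$$

Region I includes the range conjectured in Ref. 7. Region II consists of the upper boundaries of the triangles of Ref. 6, including their tips. In region III the prefactor is $t^{-2}$ for every $n$, as found for $n=1$ in Ref. 7, and not the $t^{-1}$ inferred in Ref. 8.

Reference 6 states that the jamming density equals $\rho_n$ throughout those triangles. The simulations of Ref. 8 gave a slightly smaller value for $n=2$. We prove that it is smaller for every $n\ge2$, outside region IV.

**Theorem 2.** *If $d=1$, $n\ge2$, $\alpha\ge1$ and $\beta<1$, then $\rho(\infty)<\rho_n$.*

The next two theorems hold in higher dimensions.

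**Theorem 3.** *For aligned cubes of side $a$ in any dimension, $D(t)\ge c/t$ throughout region I. If $\alpha\ge1$, then*

$$D(t)\asymp\begin{cases}(\ln t)^{d-1}/t,&1/3<\beta<1/2,\\ (\ln t)^{d-1}/t^2,&\beta=1/2,\\ t^{-2d}\,e^{-\theta^dt},&1/2<\beta<1,\\ e^{-t},&\beta\ge1.\end{cases}\tag{3}$$

*In particular, the convergence is exponential exactly in regions III and IV.*

**Theorem 4.** *Consider spheres of diameter $a=1-\beta w$, with $d\ge2$ and $w\le1/(10d)$. Put $\eta=w/(64d)^2$.*

*(a) If $0\le\beta<1/2$, then $D(t)\ge ct^{-1/d}$. If also $\beta\ge1/2-\eta$, then $D(t)\asymp t^{-1/d}$.*

*(b) If $\beta=1/2$, then $D(t)\asymp(\ln t)^{d-1}/t^{d+1}$.*

*(c) If $1/2<\beta<1$, then $D(t)\le e^{-\theta^dt}$. For $w$ below a constant $w_0(d,\beta)>0$,*

$$D(t)\asymp t^{-d(d+1)}e^{-\Lambda t},\qquad \Lambda=\theta^d+O(w).$$

*Here $\Lambda$ is the fraction of a cell left available when its $2d$ neighbors are occupied at the centers of the faces nearest to it.*

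A precise lattice with $a\le1$ has $D(t)=e^{-t}$. The case $\beta=0$ of Theorem 4 therefore shows that the discontinuity found in Ref. 6 occurs for spheres in every dimension.

## 3. ANALYTICAL ARGUMENTS IN ONE DIMENSION

### The exact gap distribution

Let $S$ be the union of the cells, and let $\mu$ have density $1/w$ on $S$. We start from the shielding property of empty intervals [1], which also underlies the factorized master equations of Ref. 7.

Let $\varphi(x,t)$ be the probability that the process run on the half-line $(x,\infty)$ has no center in $(x,x+a)$ at time $t$. For $y\ge x$, this process has no center in $(x,y+a)$ exactly when two things hold: nothing has arrived in $(x,y]$, and the process on $(y,\infty)$ has no center in $(y,y+a)$. Indeed, an arrival in $(x,y]$ can be rejected only by a center in $(x,y+a)$. Consequently

$$-\partial_t\varphi(x,t)=\int_x^{x+a}e^{-t\mu[x,y]}\varphi(y,t)\,\mu(dy),\qquad\varphi(x,0)=1.\tag{4}$$

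Iteration of this linear equation gives $\varphi$ as a series whose $m$th term is bounded by $(nt)^m/m!$. Define

$$g(z,t)=\int_0^te^{-s\mu[z-a,z]}\varphi(z,s)\,ds,\tag{5}$$

and let $\tilde g$ be its mirror image.

Take $z-y>2a$. Arrivals at $y$ and $z$, at times $s,s'\le t$, are consecutive accepted centers at time $t$ exactly when the following independent events occur:

- Nothing arrives in $(y,y+a)$ before $s$, in $(z-a,z)$ before $s'$, or in $[y+a,z-a]$ before $t$.
- The process on $(-\infty,y)$ has no center in $(y-a,y)$ at time $s$.
- The process on $(z,\infty)$ has no center in $(z,z+a)$ at time $s'$.

The first condition is necessary because any such arrival could be rejected only by a center that lies between $y$ and $z$, or that also rejects one of them. Integrating over $s$ and $s'$, we obtain the density of these gaps:

$$\tilde g(y,t)\,g(z,t)\,e^{-t\lambda}\,\mu(dy)\,\mu(dz),\qquad\lambda=\mu[y+a,z-a].\tag{6}$$

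The same reasoning, applied to the first center of the half-line process, gives

$$\varphi(x,t)=\int_{z>x+a}e^{-t\mu[x,z-a]}g(z,t)\,\mu(dz).\tag{7}$$

As in Ref. 6, we now cut out the space between the cells. Let $M$ be the continuous nondecreasing map with $M(j+wu)=j+u$. Let $\sigma_t$ be the image of $g(z,t)\mu(dz)$ under $z\mapsto M(z-a)$.

This measure has period 1. It has an atom $W_t$ at each integer, coming from points $z-a\notin S$, and a density $f_t$. Write $\varphi_u(s)=\varphi(wu,s)$. Substituting $a=n-1+\alpha w=n-\beta w$ in Eq. (5) gives

$$\begin{aligned}f_t(u)&=\int_0^te^{-(n-1+\alpha)s}\varphi_{u+\alpha}(s)\,ds&&(0<u<1-\alpha),\\ f_t(u)&=\int_0^te^{-(n-\beta)s}\varphi_{u-\beta}(s)\,ds&&(\beta<u<1),\\ W_t&=\int_{(1-\beta,\alpha)\cap[0,1]}du\int_0^te^{-(n-1+u)s}\varphi_u(s)\,ds .\end{aligned}\tag{8}$$

Elsewhere in $(0,1)$ the density vanishes. Both $f_t$ and $W_t$ increase with $t$, and we call their limits $f$ and $W$.

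The function $f$ is bounded, since each exponential rate is positive whenever its interval is nonempty. Also $W\le1$, by Eq. (7) with $x$ at the right end of a cell.

The events defining $\varphi_u(s)$ and $\varphi_{u'}(s)$ can differ only if there is an arrival in a set of $\mu$-measure at most $2|u-u'|$. Thus $|\varphi_u(s)-\varphi_{u'}(s)|\le2s|u-u'|$. It follows that $f_t$ is Lipschitz on each of its intervals, uniformly in $t$.

By Eq. (6) and reflection symmetry, the number of gaps per site with available measure $\lambda>0$ is $e^{-t\lambda}\nu_t(d\lambda)$. Here $\nu_t$ is the convolution $\sigma_t*\sigma_t$ on the unit circle, extended periodically. It has atoms $W_t^2$ at the integers and density $f_t*f_t+2W_tf_t$.

A gap receives an object at rate $\lambda$, so the exact kinetics is

$$\rho'(t)=\int_{(0,\infty)}\lambda e^{-t\lambda}\,\nu_t(d\lambda).\tag{9}$$

Since $\nu_t$ increases with $t$, integration over later times gives, for every $T\le t$,

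$$\int_{(0,\infty)}e^{-t\lambda}\,\nu_T(d\lambda)\le D(t)\le\int_{(0,\infty)}e^{-t\lambda}\,\nu_\infty(d\lambda).\tag{10}$$

These bounds replace the assumptions of the Pomeau argument.

### Proof of Theorem 1

Define

$$A=\int_0^1f(u)f(1-u)\,du+2Wf(0^+),\qquad B=\int_0^\infty e^{-(n-\beta)s}\varphi_0(s)\,ds,\tag{11}$$

where $B$ is used only for $\beta<1$.

*Region I.* The convolution $f_T*f_T$ is continuous. Hence the density of $\nu_T$ has a limit $A_T$ at $0^+$, and $A_T$ increases to $A$. Multiply Eq. (10) by $t$, let $t\to\infty$, and then let $T\to\infty$. This gives $tD(t)\to A$.

Since $\varphi>0$, the first term of $A$ is positive if $\beta<1/2$ or $w=1$. The second is positive if $\alpha<1$ and $w<1$. Thus $A>0$ in all of region I. For $w=1$, Eqs. (4) and (7) give $f=e^{-\gamma}/a$, which recovers the car-parking amplitude.

*Region IV.* Here $f=0$, and Eq. (10) gives $e^tD(t)\to W^2>0$.

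*Regions II and III, and the crossover.* Let $\alpha\ge1$ and $0<\beta<1$, and use $T=t$ in Eq. (10). For $T=t$ or $T=\infty$, the function $f_T$ is supported in $[\beta,1]$, and

$$f_T(\beta+x)=B+O\big(x+e^{-(n-\beta)t}\big).$$

The atoms and the term $2W_Tf_T$ contribute $O(e^{-\beta t})$. The convolution contributes the values $\lambda=\theta+r+k$, where $k=0,1,\dots$ and $r=x+x'$ with $x,x'\in[0,1-\beta]$. The parts with $k\ge1$ or $r>1-\beta$ again contribute $O(e^{-\beta t})$. What remains in both bounds is

$$\int_{\max(-\theta,0)}^{1-\beta}r\,\Big[B^2+O\big(r+e^{-(n-\beta)t}\big)\Big]\,e^{-t(\theta+r)}\,dr .$$

Evaluating this integral gives Eq. (2), and with it the laws in regions II and III. ∎

### Proof of Theorem 2

For $\alpha\ge1$, objects at most $n-1$ sites apart overlap, and objects at least $n+1$ sites apart do not. Call a site *free* if it is at least $n$ sites from every object. In a run of consecutive free sites, the interior sites fill at rate 1 and the end sites at rates at most 1.

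Let $V(m)$ be the mean final number of objects that the *precise* lattice process deposits on $m$ free sites, with $V(m)=0$ for $m\le0$. Then

$$mV(m)=m+2\sum_{j\le m-n}V(j)\qquad(m\ge1),\tag{12}$$

and $V(m)/m\to\rho_n$ [12]. Put $\Delta(m)=1+V(m-n)-V(m)$.

We show by induction that $V$ is nondecreasing and $\Delta\ge0$. Suppose that $V$ is nondecreasing up to $m$. If $1\le m\le n$, then $\Delta(m)=0$. If $m=k+n$ with $k\ge1$, Eq. (12) gives

$$m\Delta(m)=k+nV(k)-2\sum_{j=k-n+1}^kV(j).$$

The sum is at most $nV(k)$, by monotonicity. It is also at most $k$, because $V(j)\le\lceil j/n\rceil$ and these ceilings add up to $k$. Hence $\Delta(m)\ge0$. The induction closes because

$$(m+1)\,[V(m+1)-V(m)]=1+2V(m+1-n)-V(m)\ge\Delta(m).$$

We also note that $\Delta(n+1)=(n-1)/(n+1)>0$.

Now run the imprecise process on $L$ sites. Let $\Phi$ be the number of objects plus the sum of $V(m)$ over all runs of free sites. By Eq. (12), $\Phi$ would have zero drift if all rates were 1. Its actual drift is therefore $-\sum(1-r)\Delta(m)\le0$. The sum is over the end sites of runs, $r$ is the filling rate of the site, and $m$ is the length of its run.

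With probability bounded below, the only arrivals in sites $j-n,\dots,j+4n$ before time 2 are one at $j$ and one at $j+3n$, both before time 1, the former with offset above $(1+\beta)/2$. They leave a run of length $n+1$ whose left end has $1-r\ge(1-\beta)/2$ throughout $[1,2]$.

Summing over $j$ gives $\mathbb E\Phi\le V(L)-cL$ for all $t\ge2$ and large $L$. The number of objects is at most $\Phi$. Hence $\rho(t)\le\rho_n-c$ for all $t\ge2$. ∎

## 4. THE GENERAL-*d* CASE: ALIGNED CUBES

Shielding is not available for $d\ge2$. Instead we remove one site and control the positions of the objects around it.

### Three estimates

In Lemmas 1 and 2, each cell holds at most one object. The *reduced process* is the process with all arrivals at site 0 discarded. Let $H_t$ be the set of offsets at site 0 that are compatible with its objects at time $t$, and let $|H_t|$ be the volume of this set.

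**Lemma 1.** *(a) We have $D(t)\le\mathbb E\big[e^{-t|H_t|};\,|H_t|>0\big]$.*

*(b) Let $J$ be a finite set of nonzero sites. Let $\mathcal B$ be a set of nonoverlapping placements $v$ on $J$, each of which completely blocks every site outside $J\cup\{0\}$ that can interact with site 0. If $H(v)$ is the set left available at site 0, then*

$$D(t)\ge c\int_{\mathcal B}e^{-t|H(v)|}\,\mathbf 1_{|H(v)|>0}\,dv .$$

*Proof.* The quantity $D(t)$ is the probability that site 0 is filled after time $t$. The full and reduced processes agree until it is filled. Given the reduced process, site 0 is therefore empty at time $t$ with probability $\exp(-\int_0^t|H_s|ds)\le e^{-t|H_t|}$. It can be filled later only if $|H_t|>0$. This proves (a).

For (b), require that during $[0,1]$ each site of $J$ receives exactly one arrival, with offsets $v\in\mathcal B$. Require also that site 0, and all other sites within interaction range of $J\cup\{0\}$, receive none. Then $H(v)$ stays available until it is hit. ∎

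When a site is filled, its offset is uniform on its available set, conditionally on the past. This gives the following bound.

**Lemma 2.** *In the reduced process, let $E_1,\dots,E_m$ be events that concern the offsets in disjoint finite groups of sites and require those sites to be filled. Suppose that, whenever the last empty site of group $k$ is filled, the conditional probability of $E_k$ is at most $\pi_k$. Then $\mathbb P(\bigcap E_k)\le\prod\pi_k$. In particular, if the available sets of $m$ sites have volume at least $c$ when they are filled, their offsets have joint density at most $c^{-m}$.*

*Proof.* Assign to group $k$ the factor $\pi_k$ while it is incomplete, and the indicator of $E_k$ afterwards. Distinct sites fill at distinct times, so the product of these factors is a supermartingale. The density bound follows by applying the result to product sets. ∎

**Lemma 3.** *Let $l_1,\dots,l_d$ be bounded random variables, and let $q>0$. If $\mathbb P(0<l_i\le\varepsilon_i\text{ for all }i)\le C\prod\varepsilon_i^q$, then*

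$$\mathbb E\big[e^{-ct\prod l_i};\ \text{all }l_i>0\big]=O\big((\ln t)^{d-1}t^{-q}\big).$$

*If their joint density is at least $c\prod l_i^{q-1}$ for small positive $l_i$, a lower bound of the same order holds, even on the set $\max l_i^2\le\min l_i$.*

*Proof.* Split into dyadic boxes $l_i\asymp2^{-m_i}$. There are $O(m^{d-1})$ boxes with $\sum m_i=m$, each of probability $O(2^{-qm})$. Summing against $\exp(-c't2^{-m})$ gives the upper bound. For the lower bound, keep the boxes with $m=\lceil\log_2t\rceil$ and all $m_i$ within ten percent of $m/d$. ∎

### The exclusion rule

Let $\alpha\ge1$. An object at site $j$ blocks all of site 0 if $|j|_\infty\le n-1$, and none of it if $|j|_\infty>n$. If $|j|_\infty=n$ and its offset is $v$, it blocks those $u$ for which

$$u_i>\beta+v_i\ \text{ for all }i\text{ with }j_i=n,\qquad u_i<v_i-\beta\ \text{ for all }i\text{ with }j_i=-n.\tag{13}$$

We call $v_i$, respectively $1-v_i$, the *depth* of the object in coordinate $i$. The rule depends only on $n$ and $\beta$. For $d=1$ this proves the invariance along lines of constant $\beta$ that was conjectured in Ref. 8.

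Let $\beta<1$. By Eq. (13), an available offset stays available when $u_i$ is increased within $[0,\beta]$. The cross-sections of any available set therefore grow with $u_i$ on that interval. The mirror statement holds for $1-u_i$. Hence, whatever the past,

$$\text{the conditional density of a depth at }x<\beta\text{ is at most }1/(\beta-x).\tag{14}$$

### Upper bounds in Eq. (3)

For $\beta\ge1$, the volume $|H_t|$ is 0 or 1, so Lemma 1(a) gives $D\le e^{-t}$.

Let $\beta<1$ and $|H_t|>0$. Start with a small box inside $H_t$. Push its faces outward one at a time, until each meets the cell boundary or a blocked set. An object that stops a face normal to axis $i$ remains separated from the box in coordinate $i$, so it cannot stop another face. Thus distinct faces are stopped by distinct objects.

The sides of the final box are

$$l_i=\theta+p_i+p_i',\tag{15}$$

where $p_i,p_i'$ are the depths of the stopping objects. A face on the cell boundary is assigned depth $1-\beta$, and in that case $l_i\ge\beta$.

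There are finitely many ways to assign sites, or the boundary, to the faces. By Lemma 1(a), it suffices to bound $\mathbb E[e^{-t\prod l_i};\text{ all }l_i>0]$ for each assignment.

*Case $1/3<\beta<1/2$.* Fix $\varepsilon_0>0$ with $1-2\beta+\varepsilon_0<\beta$. If $0<l_i\le\varepsilon\le\varepsilon_0$, both faces are stopped by objects of depth at most $1-2\beta+\varepsilon_0$. The later depth must lie in an interval of length $\varepsilon$ determined by the earlier one. By Eq. (14), this has conditional probability at most $C\varepsilon$. For $\varepsilon>\varepsilon_0$ that bound is trivial. Lemma 2, applied to these pairs, gives the hypothesis of Lemma 3 with $q=1$.

*Case $\beta=1/2$.* Now $l_i\le\varepsilon\le1/4$ requires both depths to be at most $\varepsilon$. Each requirement has conditional probability at most $4\varepsilon$. Lemmas 2 and 3 apply with $q=2$.

*Case $1/2<\beta<1$.* Every available set of positive volume contains $[1-\beta,\beta]^d$, so the joint density of the offsets is bounded. Moreover,

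$$\prod l_i\ge\theta^d+\theta^{d-1}\sum_i(p_i+p_i').$$

Each of the $2d$ faces contributes a factor $O(1/t)$, which gives $D\le Ct^{-2d}e^{-\theta^dt}$.

### Lower bounds in Eq. (3)

Use Lemma 1(b) with $J=\{-n,0,n\}^d\setminus\{0\}$. Every nonzero site with $|j|_\infty\le n$ is within $n-1$ of a site of $J$, so the blocking requirement holds. For $\beta\ge1$ all placements are nonoverlapping and $|H|=1$, which gives $D\ge ce^{-t}$.

For $0<\beta<1$, first consider the sites of $J$ with at least two nonzero coordinates. Give their objects depth above $1-\beta$ in each nonzero coordinate. By Eq. (13), these objects block nothing at site 0 and overlap no other object on $J$.

For the axial sites $\pm ne_i$, let the depths $p_i,p_i'$ range over $[0,1-\beta]$. For each pair $i<k$, restrict the transverse offsets as follows:

| Site | Restriction | Site that it then cannot overlap |
|---|---|---|
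| $ne_k$ | $v_i<\beta$ | $ne_i$ |
| $-ne_k$ | $v_i>1-\beta$ | $-ne_i$ |
| $-ne_i$ | $v_k<\beta$ | $ne_k$ |
| $ne_i$ | $v_k>1-\beta$ | $-ne_k$ |

Each transverse coordinate is restricted once, and all objects are now nonoverlapping. The set $H(v)$ is exactly a box with the sides (15), when these are positive.

For small positive values, the density of $l_i$ is bounded below if $\beta<1/2$, and is proportional to $l_i$ if $\beta=1/2$. Lemma 3 gives the first two lower bounds. For $\beta>1/2$ we have $\prod l_i\le\theta^d+C\sum(p_i+p_i')$, which gives the third.

### The bound $c/t$ in region I

For $d=1$ this is contained in Theorem 1, so let $d\ge2$. Fix a large integer $L$. Choose a finite set $Y$ in the interior of $S$, with spacings greater than $a$, such that every point of $S\cap[-L,L]$ is at distance less than $a$ from $Y$.

To construct $Y$, proceed from left to right. Place each point $x$ slightly to the right of the first uncovered point of $S$, making sure that $x+a$ is not an endpoint of a cell. By compactness, both properties of $Y$ survive small displacements.

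Divide $Y^d$ into rows parallel to the first axis, and single out a row nearest to the origin. Require that the arrivals during $[0,1]$, in a window containing everything within interaction range of $Y^d$, be exactly the following:

- One arrival near each point of $Y^d$ outside the chosen row.
- Two arrivals near the line of the chosen row, with first coordinates $y\in[0,w]$ and $z$, where $0<\lambda=\mu[y+a,z-a]\le1$.

All are accepted. Within $[-L,L]^d$, the slab $y<x_1<z$ is then blocked except for a set $H$ near the chosen row, with $x_1\in[y+a,z-a]$. Its total arrival rate is positive and at most $C\lambda$.

Every position that conflicts with $H$ lies in this part of the slab. So $H$ survives to time $t$ with probability at least $e^{-Ct\lambda}$, and in that case another object is later deposited in the window. The integral over $y$ and $z$ is the region I calculation of Sec. 3 with $g$ replaced by 1. It gives $D\ge c/t$, and completes the proof of Theorem 3. ∎

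## 5. THE GENERAL-*d* CASE: SPHERES

Under the hypotheses of Theorem 4, each cell holds at most one sphere, and only nearest neighbors interact. We now center the offsets in $Q=[-\frac12,\frac12]^d$ and put $b=\beta-\frac12$.

A sphere at a neighboring site $e\in\{\pm e_1,\dots,\pm e_d\}$, with offset $v$, has depth $p_e=\frac12+e\cdot v$ and transverse offset $y_e=v-(e\cdot v)e$. It leaves the offset $u$ available exactly when

$$F_e(u):=b+p_e+w\,h(y_e-u^\perp)-e\cdot u\ge0,\qquad h(z)=\frac{|z|^2}{a+\sqrt{a^2-w^2|z|^2}},\tag{16}$$

where $u^\perp=u-(e\cdot u)e$. On the relevant domain, $|z|^2/2\le h(z)\le|z|^2$ and $|\nabla h|\le2\sqrt d$.

Suppose all $2d$ neighbors are occupied. Choosing $e$ with $e\cdot u=|u|_\infty$ in Eq. (16), and using $2dw\le1/5$, we find that every available $u$ satisfies

$$|u|_\infty\le2\max_eF_e(0).\tag{17}$$

### Reduction to a finite-dimensional integral

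Define

$$\mathcal I(t)=\int e^{-t|H(v)|}\,\mathbf 1_{|H(v)|>0}\,dv,$$

where the offsets of all $2d$ neighbors range freely. These neighbors cannot overlap each other, so Lemma 1(b) gives $D\ge c\,\mathcal I$ for every $\beta$.

For the converse, let $b\ge-\eta$. We claim that *a cell with an empty neighbor has available volume at least $(2\eta)^{d-1}/8$.*

Say the neighbor $e_1$ is empty. Take $u_1\in[\frac14,\frac12]$ at distance at least $1/(32d)$ from the first coordinate of every $y_e$ with $e\perp e_1$. These values form a set of length at least $1/8$. For them, $wh\ge2\eta$ in each constraint with $e\perp e_1$. All those constraints therefore hold when $|u_i|\le\eta$ for $i\ge2$. The constraint from $-e_1$ holds because $b+u_1\ge0$. This proves the claim.

In the reduced process, *every neighbor of site 0 has an empty neighbor*, namely site 0 itself. By Lemma 2, the offsets of any set of these neighbors have bounded joint density.

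Now apply Lemma 1(a), summing over the possible sets of occupied neighbors. For $-\eta\le b\le0$, configurations with a missing neighbor contribute at most $e^{-ct}$, by the claim. This is negligible compared with the lower bounds on $\mathcal I$ proved below. For $b>0$, adding the missing neighbors only decreases $|H|$ and leaves it positive. In both cases

$$D(t)\asymp\mathcal I(t)\qquad(\beta\ge\tfrac12-\eta).\tag{18}$$

It remains to estimate $\mathcal I$.

### The case $\beta<1/2$

Let $\delta(v)=\max_{u\in Q}\min_eF_e(u)$. If $|H|>0$, then $\delta>0$, and $|H|\ge c\delta^d$ because the $F_e$ are uniformly Lipschitz. Increasing all depths by $x$ increases $\delta$ by exactly $x$. Hence $\delta$ has a bounded density under $dv$, and

$$\mathcal I\le C\int_0^\infty e^{-ct\delta^d}d\delta\le Ct^{-1/d}.$$

For the lower bound we construct a reference configuration. Call the $d+1$ neighbors $e_1,\dots,e_d,-e_1$ *tight*. Put $y_e=0$ for all $e$, except that $y_{-e_1}=-\tau(e_2+\dots+e_d)$ with a small $\tau>0$. Choose the tight depths so that $F_e(0)=0$. They lie in $(0,1)$ because $-\frac12\le b<0$.

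At $u=0$, the gradients of the tight $F_e$ are $-e_1,\dots,-e_d$ and $e_1+\tau'(e_2+\dots+e_d)$, with $\tau'>0$. These vectors positively span $\mathbb R^d$. By continuity there is a ball about 0 in which, for all nearby configurations,

$$\min_{e\text{ tight}}\,[F_e(u)-F_e(u^*)]\le-c\,|u-u^*|.\tag{19}$$

Choose the other depths so that their values $F_e(0)$ are positive and small. Then Eq. (17) confines $H$ to this ball, for all nearby configurations.

The equations $F_e(u^*)=\delta$ express the $d+1$ tight depths in terms of $(u^*,\delta)$. The Jacobian is nonzero, since the gradients are affinely independent. For small $u^*$ and small $\delta>0$, the point $u^*$ is interior to $H$, and Eq. (19) gives $|H|\le C\delta^d$. Therefore

$$\mathcal I\ge c\int_0^{\delta_0}e^{-Ct\delta^d}d\delta\ge ct^{-1/d}$$

for some $\delta_0>0$. This proves part (a).

### The case $\beta=1/2$

Put $\kappa_e=p_e+|y_e|^2$ and $l_i=\kappa_{e_i}+\kappa_{-e_i}$. Under $dv$, the density of $\kappa_e$ near zero is proportional to $\kappa_e^{(d-1)/2}$. The $l_i$ are thus independent, with densities proportional to $l_i^d$ near zero.

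We first show that $|H|\ge c\prod l_i$. For each $i$, take the direction $e=\pm e_i$ with the larger $\kappa_e$, and let $u_i$ range over $0\le e\cdot u\le w\kappa_e/8$. For each $e'\perp e_i$, with $x=(y_{e'})_i$, delete the values for which $|u_i-x|<|x|/2$.

Divide the range of $u_i$ into geometric blocks of ratio 4. Each of the $2d-2$ deleted intervals has ratio 3 and meets at most two blocks. One of the first $4d-3$ blocks is untouched, so a length of at least $c\,l_i$ remains.

On the product of the remaining sets, every neighbor satisfies $|y_e-u^\perp|^2\ge|y_e|^2/4$. Hence $p_e+wh\ge w\kappa_e/8\ge e\cdot u$, and the whole product is available.

Conversely, Eq. (17) gives $|u|_\infty\le2\max l_k$ on $H$. Substituting this in Eq. (16), we find that the width of $H$ along axis $i$ is at most $l_i+C\max l_k^2$. So $|H|\le C\prod l_i$ whenever $\max l_k^2\le\min l_k$. Lemma 3 with $q=d+1$ now proves part (b).

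### The case $1/2<\beta<1$

The available set always contains $[-b,b]^d$. Lemma 1(a) therefore gives $D\le e^{-\theta^dt}$.

For the sharp law, first restrict all depths to $p_e\le p_0=(\frac12-b)/2$. For small $w$, the set $H$ is a curved box in the interior of $Q$, given by $e\cdot u\le R_e(u):=b+p_e+wh(y_e-u^\perp)$. It is parametrized by $x\in[0,1]^d$ through the contraction

$$u_i=x_iR_{e_i}(u)-(1-x_i)R_{-e_i}(u).$$

By the implicit function theorem, its volume $\Omega(p,y,w)$ is smooth in all its arguments, including at $w=0$. For small $w$ we thus have $\partial\Omega/\partial p_e\ge c$, and

$$\Omega(0,y,w)=(2b)^d+\frac w2\sum_e\int_{[-b,b]^{d-1}}|y_e-z|^2\,dz+O(w^2),$$

where the remainder estimate also holds for two derivatives in $y$.

The Hessian in $y$ is $w(2b)^{d-1}$ times the identity, up to $O(w^2)$. It is therefore positive definite for small $w$. The gradient in $y$ vanishes at $y=0$ by reflection symmetry. With $\Lambda=\Omega(0,0,w)$, it follows that

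$$c\sum_e\kappa_e\le|H|-\Lambda\le C\sum_e\kappa_e .$$

The left inequality extends to all depths, because $|H|$ is nondecreasing in each of them. Each of the $2d$ neighbors then contributes a factor of order $t^{-(d+1)/2}$. Hence $\mathcal I\asymp t^{-d(d+1)}e^{-\Lambda t}$, which proves part (c). ∎

## 6. CONCLUSION

For the 1D imprecise lattice, one linear equation determines the kinetics, and exactly four convergence laws occur. The loss of exponential convergence under a small imprecision extends to cubes and spheres in every dimension.

The threshold does not depend on dimension. For objects slightly smaller than the lattice spacing, exponential convergence holds when $\ell-a>w/2$ and fails otherwise. The law at the threshold does depend on dimension and shape: in the plane it is $(\ln t)/t^2$ for squares and $(\ln t)/t^3$ for disks.

For $d\ge2$ we have obtained orders of magnitude but not amplitudes. Only lower bounds were proved for cubes with $\alpha<1$ or $\beta\le1/3$, and for spheres with $\beta<1/2-\eta$. In those ranges our bounds on the conditional densities of the surrounding objects no longer suffice, and matching upper bounds would need a further argument.
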